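# An Optimal Multi-Scale Gradient Expansion of the Turbulent Stress Tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyink's multi-scale gradient (MSG) expansion represents the turbulent stress at a point by filtered velocity-gradients at that point. It was proved to converge only as an iterated limit, and finer scales require ever higher gradient order $m$. We construct a new one-point expansion, valid for every nonnegative isotropic filter and every finite-energy velocity field. Its terms are explicit and positive semi-definite. For fields of regularity $\alpha$ its error is $O(m^{-2\alpha})$, however many scales are present. We then prove that it is asymptotically optimal, including the constant. No function of isotropically filtered gradients of order at most $m$ at one point, however nonlinear, has an asymptotically smaller worst-case $L^1$ error over the solenoidal Sobolev ball. For the Gaussian filter, neither Eyink's expansion nor the Yeo–Bedford series converges faster than $m^{-\alpha}$. In three dimensions we obtain the mean truncation error in closed form for a power-law spectrum, and the optimal rate for the local energy flux.

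## 1. Introduction

The mechanisms of turbulent cascade, such as vortex-stretching and strain self-amplification, are described by velocity-gradients at a point. Transfer of energy across a scale $\ell$ is governed by the turbulent stress $\tau$, which is an average over a region of size $\ell$. It is therefore natural to ask how well gradients at one point, filtered at many scales, can represent the stress.

Eyink (2006) gave a convergent answer. He smoothed the velocity at the scale $\ell_n=\lambda^{-n}\ell$, with $\lambda>1$, and replaced it by its Taylor polynomial of degree $m$. The resulting stress converges in $L^1$ when first $m\to\infty$ and then $n\to\infty$. The proof requires a filter with faster than exponential decay and a band-limited test filter. Eyink estimated that $m\gg\lambda^n$ would be needed for accuracy. To obtain convergence uniformly in $n$ he proposed a heuristic Coherent-Subregions Approximation (CSA), which no longer converges to the exact stress.

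Two other exact representations are well known for the Gaussian filter. The first is the defiltering series of Yeo & Bedford (1988), Leonard (1997) and Carati, Winckelmans & Jeanmart (2001), whose leading terms are used in current closures (Ugliotti et al. 2026). The second is the identity of Johnson (2020, 2021),

$$
\tau_{ij}=\int_0^{\ell^2}d\theta\;G_{\sqrt{\ell^2-\theta}}*\big[\nabla(G_{\sqrt\theta}*u_i)\cdot\nabla(G_{\sqrt\theta}*u_j)\big],\tag{1.1}
$$

which Capocci et al. (2023) have applied to helicity. It needs only first gradients. However, it relies on the heat equation, and its outer convolution requires the gradients at all points. It thus leaves the one-point problem open. The least error attainable from given inputs has been studied statistically (Langford & Moser 1999), and recently measured for one-point closures (Agdestein & Sanderse 2026). We know of no earlier lower bound that allows all scales and arbitrary gradient order.

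Here we solve the one-point problem to leading order in $m$. We give an exact expansion that converges uniformly in the range of scales, at rate $m^{-2\alpha}$ (Theorem 1). We show that no one-point formula improves on its worst-case error, even in the leading constant (Theorem 2). For the Gaussian filter, the two earlier one-point series attain at most half this exponent (Theorem 3).

Several of our tools are classical. The link between spherical harmonics and traceless derivatives goes back to Hobson (1931); see also Estrada (2019). Spherical harmonics are standard in turbulence statistics (Arad, L'vov & Procaccia 1999). Zhang & Yao (2026) identify the dipole part of the velocity increment on a sphere with a filtered gradient, which is the term $p=1$ of (3.2) below. Our rate estimate uses a positive kernel of the type introduced by Newman & Shapiro (1964). The lower bound combines the testing argument of Le Cam (1973) with an idea from limited-data tomography, that certain oscillations are invisible to the data (Quinto 1993).

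Section 2 fixes notation, Section 3 develops the expansion, and Section 4 establishes its optimality. Section 5 treats three-dimensional turbulence. The proofs are in four appendices.

## 2. Filtering and the Turbulent Stress

We work in $\mathbb R^d$, $d\ge2$. Except in §3.4, the filter $G$ is nonnegative and isotropic (spherically symmetric), with unit integral. With $G_\ell(r)=\ell^{-d}G(r/\ell)$, the filtered velocity and the stress are (Germano 1992)

$$
\bar u(x)=\int dr\,G_\ell(r)\,u(x+r),\qquad \tau=\overline{uu}-\bar u\,\bar u .\tag{2.1}
$$

Write $r=Rn$ with $|n|=1$. Then $G_\ell(r)\,dr=\mu(dR)\,\varpi(dn)$, where $\varpi$ is the uniform probability measure on the unit sphere. We put $C_s=\int dr\,G(r)|r|^s$, so that $\int R^s\,d\mu=C_s\ell^s$.

Regularity is measured by the increments $\delta u(r;x)=u(x+r)-u(x)$, through the structure-function bound

$$
\|\delta u(r)\|_{2q}\le A|r|^\alpha\quad\text{for all }r .\tag{2.2}
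$$

Here $\|\cdot\|_q$ is the $L^q$ norm in $x$, with $1\le q\le\infty$ and $0<\alpha\le1$. Whenever $\alpha$ appears we assume $C_{2\alpha}<\infty$.

For symmetric matrices, $|M|$ denotes any fixed seminorm with $|ee|=1$ for all unit vectors $e$. Examples are the operator, Frobenius and trace norms, and the suitably normalized Frobenius norm of the deviatoric part. By the spectral theorem,

$$
|M|\le\operatorname{Tr}M\quad\text{if }M\text{ is positive semi-definite.}\tag{2.3}
$$

## 3. Convergent Expansion in Scale and Angle

### 3.1. A Taylor Formula for Rough Fields

The Taylor polynomial of a fine-scale field is a poor approximation at separations of order $\ell$. We avoid this difficulty by letting the test filter depend on both the separation and the order of the derivative.

Let $\Gamma^0_R$ be the uniform probability measure on the sphere $|r|=R$. For $p\ge1$ let $\Gamma^p_R$ be the probability density

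$$
\Gamma^p_R(r)\propto\big(1-|r|^2/R^2\big)^{p-1}\quad\text{for }|r|<R,\qquad\Gamma_R^p(r)=0\quad\text{otherwise}.\tag{3.1}
$$

Thus $\Gamma_R^1$ is the top-hat filter. A Beta integral shows that each coordinate has variance $R^2/(d+2p)$ under $\Gamma^p_R$. Set $u^{p,R}=\Gamma^p_R*u$.

Let $\nabla^{\langle p\rangle}$ be the traceless part of the symmetric tensor of $p$th derivatives. For example, $\nabla^{\langle1\rangle}=\nabla$ and $\nabla^{\langle2\rangle}_{kl}=\partial_k\partial_l-\delta_{kl}\triangle/d$. A dot denotes contraction over all $p$ indices. In Appendix A we show that, for every locally square-integrable $u$,

$$
u(x+r)=\sum_{p=0}^\infty\frac1{p!}\,r^{\otimes p}\cdot\nabla^{\langle p\rangle}u^{p,R}(x),\qquad R=|r| .\tag{3.2}
$$

The $p$th term is exactly the spherical-harmonic component of degree $p$ of $n\mapsto u(x+Rn)$. For each $x$, the series therefore converges in mean square on almost every sphere. We write $P_m$ for the projection onto degrees $p\le m$, and $Q_m=1-P_m$.

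### 3.2. Expansion of the Stress

Let $D_p=d(d+2)\cdots(d+2p-2)$, with $D_0=1$. Define

$$
\tau^{[0]}_{ij}=\int\mu(dR)\,(u_i^{0,R}-\bar u_i)(u_j^{0,R}-\bar u_j),\tag{3.3}
$$

$$
\tau^{[p]}_{ij}=\frac1{p!\,D_p}\int\mu(dR)\,R^{2p}\;\nabla^{\langle p\rangle}u_i^{p,R}\cdot\nabla^{\langle p\rangle}u_j^{p,R},\qquad p\ge1,\tag{3.4}
$$

and $\tau_m=\sum_{p=0}^m\tau^{[p]}$. Every field in these formulas is evaluated at the same point $x$.

**Theorem 1.** *Each $\tau^{[p]}$ is positive semi-definite, and*

$$
\tau=\sum_{p=0}^\infty\tau^{[p]}\tag{3.5}
$$

*at every point where $\overline{|u|^2}$ is finite. If $u\in L^{2q}$ with $1\le q<\infty$, the series converges in $L^q$. If $u$ satisfies (2.2), then for all $m\ge0$*

$$
\|\operatorname{Tr}(\tau-\tau_m)\|_q\le\frac12\,C_{2\alpha}A^2\Big(\frac{\kappa_d\,\ell}{m+3}\Big)^{2\alpha},\qquad\kappa_d=2\pi\max(1,d-3).\tag{3.6}
$$

The remainder is positive semi-definite, so by (2.3) the bound controls the whole tensor. Every truncation is realizable in the sense of Vreman, Geurts & Kuerten (1994), and the truncations increase monotonically to $\tau$.

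No small-scale cutoff appears in (3.6). The bound is thus uniform in Reynolds number whenever (2.2) is. It also holds uniformly in $n$ for Eyink's smoothed fields $\Gamma_{\ell_n}*u$, which satisfy (2.2) with constant $A\|\Gamma\|_1$. This is the uniformity that the CSA was designed to provide, now obtained with the exact stress as the limit.

### 3.3. Finitely Many Scales

The integral over $R$ can be replaced by a finite sum. Suppose that all moments $C_s$ are finite. Divide the radii into $N$ shells

$$
I_k=[R_{k-1},R_k),\qquad R_k=\frac{k\ell}{N-k},\qquad k=1,\dots,N,
$$

with $R_0=0$ and $R_N=\infty$. Omit any shell of zero $\mu$-measure, and put

$$
M_{k,p}=\int_{I_k}\mu(dR)\,R^p,\qquad u^{[k,p]}=\frac1{M_{k,p}}\int_{I_k}\mu(dR)\,R^p\,u^{p,R}.
$$

Each $u^{[k,p]}$ is the velocity filtered with a single nonnegative isotropic kernel of unit mass. Define

$$
(\tau_{N,m})_{ij}=\sum_{k=1}^N\Big\{M_{k,0}(u_i^{[k,0]}-\bar u_i)(u_j^{[k,0]}-\bar u_j)+\sum_{p=1}^m\frac{M_{k,p}^2}{M_{k,0}\,p!\,D_p}\nabla^{\langle p\rangle}u_i^{[k,p]}\cdot\nabla^{\langle p\rangle}u_j^{[k,p]}\Big\}.\tag{3.7}
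$$

Then $0\le\tau_{N,m}\le\tau_m\le\tau$ as matrices. Under (2.2),

$$
\|\operatorname{Tr}(\tau_m-\tau_{N,m})\|_q\le\frac12A^2\Big(\frac\ell N\Big)^{2\alpha}\int dr\,G(r)(1+|r|)^{4\alpha}.\tag{3.8}
$$

The double sum therefore converges however $N$ and $m$ tend to infinity. With $N=m$ its error is $O(m^{-2\alpha})$. It then uses $O(m^d)$ numbers per point, the same order as one Taylor polynomial of degree $m$.

### 3.4. Anisotropic Filters

Let $G=gG^*$ have unit integral, where $G^*$ is a filter as in §2 and $g$ is bounded and may change sign. This covers every filter with $|G(r)|\le Ce^{-|r|}$. Substitute (3.2), truncated at $p=m$, into (2.1). The result converges to $\tau$ in $L^q$ for every $u\in L^{2q}$, $q<\infty$, although it now contains cross terms between different orders.

Under (2.2) the rate remains $O(m^{-2\alpha})$ for anisotropic Gaussians. It also holds for the cubic box filter when $\alpha\le1/2$. See Appendix A.4.

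## 4. Optimality of the Expansion

### 4.1. One-Point Formulas

We say that two fields *agree to order $m$ at $x$* if

$$
\partial^\beta(\Gamma*u)(x)=\partial^\beta(\Gamma*v)(x)
$$

for all $|\beta|\le m$ and all isotropic $\Gamma\in C_c^\infty$, of any shape and width. A *one-point formula of order $m$* is a Borel function $F[u](x)$ of $(u,x)\in L^2\times\mathbb R^d$ which takes the same value on any two fields that agree to order $m$ at $x$. It need not be polynomial or continuous.

Agreement to order $m$ is equivalent to equality of the projections $P_m$ on almost every sphere about $x$ (Appendix B.1). Allowing other isotropic test filters, such as Gaussians, therefore adds no information.

Our $\tau_m$ and $\tau_{N,m}$ are one-point formulas of order $m$. So are the truncated Gaussian defiltering series and, with isotropic test filters, Eyink's MSG and CSA stresses. So is any fitted model whose inputs are such gradients.

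### 4.2. The Least Possible Error

Fix $0<\alpha<1$. Let $\mathcal U_\alpha$ be the set of divergence-free $u\in L^2$ with

$$
\|u\|_{\dot H^\alpha}^2=\int dk\,|k|^{2\alpha}|\hat u(k)|^2\le1,
$$

where $\hat u$ is the unitary Fourier transform. These fields satisfy (2.2) with $q=1$ and $A=2^{1-\alpha}$. We measure error in $L^1$, the norm of Eyink's theorem:

$$
\mathcal E(F)=\sup_{u\in\mathcal U_\alpha}\int dx\,\big|\tau[u](x)-F[u](x)\big| .
$$

Let $r_\perp$ be the part of $r$ perpendicular to the first coordinate axis, and set

$$
\Phi(b)=\int_{|r_\perp|>b}dr\,G(r),\qquad B_\alpha=\sup_{b>0}\,b^{2\alpha}\,\Phi(b).\tag{4.1}
$$

Then $0<B_\alpha\le C_{2\alpha}$.

**Theorem 2.** *With the infimum taken over all one-point formulas of order $m$,*

$$
\lim_{m\to\infty}\Big(\frac m\ell\Big)^{2\alpha}\inf_F\mathcal E(F)\;=\;\lim_{m\to\infty}\Big(\frac m\ell\Big)^{2\alpha}\mathcal E(\tau_m)\;=\;B_\alpha .\tag{4.2}
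$$

*Moreover, for each $1\le q\le\infty$, no sequence of one-point formulas of order $m$ has $L^q$ error $o(m^{-2\alpha})$ uniformly over the divergence-free finite-energy fields that satisfy (2.2).*

The proof is in Appendix B. By (3.8), the finite sum $\tau_{N,m}$ also attains $B_\alpha$ if $N/m\to\infty$.

The constant has a simple meaning. A small wave packet with wavevector $k$ along the first axis, located at $x+r$, has angular wavenumber $|k||r_\perp|$ about $x$. Gradients of order at most $m$ cannot detect it when this exceeds $m$. With $b=m/(|k|\ell)$, the packet may carry energy $|k|^{-2\alpha}=(b\ell/m)^{2\alpha}$. A fraction $\Phi(b)$ of its stress lies at points from which it cannot be detected. The worst packet maximizes the product of these two factors.

The lower bound does not follow from a spectral calculation of the mean. Indeed, $uu-\bar u\bar u$ has exactly the same space integral as $\tau$. What one-point data fail to determine is where the stress is located. In particular, the outer convolution in (1.1) cannot be exchanged for any finite number of extra derivatives.

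### 4.3. Comparison with Earlier Expansions

Take $G(r)=(2\pi)^{-d/2}e^{-|r|^2/2}$ and use the trace norm. The truncated Yeo–Bedford series is

$$
(\tau^{YB}_m)_{ij}=\sum_{p=1}^m\frac{\ell^{2p}}{p!}\,\nabla^p\bar u_i\cdot\nabla^p\bar u_j .
$$

Eyink's approximation $\tau_E^{(n,m)}(x)$ is obtained by replacing $u(x+r)$ in (2.1) with the degree-$m$ Taylor polynomial of $\Gamma_{\ell_n}*u$ about $x$. Here $\Gamma$ is any real integrable test filter with unit integral and compactly supported Fourier transform.

**Theorem 3.** *As $m\to\infty$, $\mathcal E(\tau_m^{YB})\sim\ell^{2\alpha}m^{-\alpha}$. There are also constants $c,c_0>0$, depending only on $\Gamma$ and $\alpha$, such that*

$$
\inf_n\mathcal E(\tau_E^{(n,m)})\ge c\,\ell^{2\alpha}m^{-\alpha}\qquad(m\ge8),
$$

*and $\mathcal E(\tau_E^{(n,m)})\to\infty$ whenever $n\to\infty$ with $1\le m\le c_0^2\lambda^{2n}$.*

The proof is in Appendix C. For this filter the condition $m\gg\lambda^n$ is thus insufficient for the original expansion, whose order must grow at least as the square of the scale ratio. By comparison, in three dimensions $\Phi(b)=e^{-b^2/2}$, and Theorem 2 gives

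$$
\mathcal E(\tau_m)\sim(2\alpha/e)^\alpha\,\ell^{2\alpha}m^{-2\alpha}.
$$

## 5. The Expansion in 3D

### 5.1. Mean Error in the Inertial Range

The gain in rate also holds on average. Consider a random field with homogeneous increments whose direction-averaged structure function is $\langle|\delta u(r)|^2\rangle=A^2|r|^{2\alpha}$, with $0<\alpha<1$. Write $(a)_m=a(a+1)\cdots(a+m-1)$. Appendix D shows that, for every isotropic filter,

$$
\langle\operatorname{Tr}(\tau-\tau_m)\rangle=\frac{C_{2\alpha}A^2(2\ell)^{2\alpha}}{2(1+\alpha)}\,(m+1)\frac{(1-\alpha)_m}{(2+\alpha)_m}.\tag{5.1}
$$

For the Gaussian filter, the fractions of mean subfilter energy that are missed at order $m$ are

$$
\frac{\langle\operatorname{Tr}(\tau-\tau_m)\rangle}{\langle\operatorname{Tr}\tau\rangle}=\frac{2^\alpha(m+1)}{1+\alpha}\frac{(1-\alpha)_m}{(2+\alpha)_m},\qquad
\frac{\langle\operatorname{Tr}(\tau-\tau^{YB}_m)\rangle}{\langle\operatorname{Tr}\tau\rangle}=\frac{(1-\alpha)_m}{m!}.\tag{5.2}
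$$

They decay as $m^{-2\alpha}$ and $m^{-\alpha}$, respectively. At the Kolmogorov value $\alpha=1/3$ these formulas give:

| Gradient order $m$ | 1 | 2 | 4 | 10 | 100 |
|---|---|---|---|---|---|
| Missed by $\tau_m$ | 0.540 | 0.405 | 0.286 | 0.168 | 0.038 |
| Missed by $\tau_m^{YB}$ | 0.667 | 0.556 | 0.453 | 0.339 | 0.159 |

Recovering 90% of the subfilter energy requires $m=23$ in the present expansion and $m=403$ in the Yeo–Bedford series. The latter does have the advantage of being closed in $\bar u$.

### 5.2. Energy and Helicity Fluxes

The energy flux is $\Pi=-\bar S:\tau$, where $\bar S$ is the filtered strain. Put $\Pi^{[p]}=-\bar S:\tau^{[p]}$ and $\Pi_m=-\bar S:\tau_m$. Let $S_R$, $\Omega_R$ and $\omega_R$ be the strain, rotation-rate and vorticity of the top-hat filtered field $u^{1,R}$. For incompressible flow, (3.4) gives

$$
\Pi^{[1]}=\frac13\int\mu(dR)\,R^2\Big\{-\operatorname{Tr}(\bar S S_R^2)+\frac14\,\omega_R^\top\bar S\,\omega_R-\bar S:[\Omega_R,S_R]\Big\}.\tag{5.3}
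$$

These are the strain, vortex-stretching and skew-strain terms identified by Eyink. Their weights across scales are now fixed by the filter, with no assumption of coherence.

Suppose that (2.2) holds with $q=3/2$ and that $C'_\alpha=\int dr\,|\nabla G||r|^\alpha$ is finite. From $\nabla\bar u=-\int dr\,\nabla G_\ell\,\delta u$ we get $\|\nabla\bar u\|_3\le C'_\alpha A\ell^{\alpha-1}$. Hölder's inequality and (3.6) then yield

$$
\|\Pi-\Pi_m\|_1\le\frac12\,C_{2\alpha}C'_\alpha A^3\,\ell^{3\alpha-1}\Big(\frac{2\pi}{m+3}\Big)^{2\alpha}.\tag{5.4}
$$

For $\alpha=1/3$ this is uniform in $\ell$. If also $\int dr\,|\nabla\nabla G||r|^\alpha<\infty$, the same argument bounds the error in the helicity flux $-2\nabla\bar\omega:\tau$ by $O(A^3\ell^{3\alpha-2}m^{-2\alpha})$.

The exponent of $m$ in (5.4) is optimal. For smooth $G$ and $\alpha<1$, no scalar one-point formula approximates $\Pi$ with error $o(m^{-2\alpha})$ uniformly over this class (Appendix B.4).

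## 6. Conclusions

We have obtained an exact one-point expansion of the turbulent stress whose convergence does not deteriorate as scales are added. Its terms are positive, it has a finite-sum form, and its worst-case error is asymptotically the least possible. For the Gaussian filter it at least doubles the convergence exponent of both earlier one-point series.

Like Eyink's expansion, it involves subfilter fields and is not a closure. Its optimality is a kinematic, worst-case statement about isotropic test filters. A formula fitted to a particular Navier–Stokes ensemble could do better on that ensemble. Such a formula would need to model only the positive semi-definite remainder $\tau-\tau_m$, whose mean trace for a power-law spectrum is given by (5.1).

## Appendix A. Convergence of the Expansion

In all appendices we rescale lengths so that $\ell=1$.

### A.1. The Taylor Formula

For smooth $\phi$ and $j\ge0$,

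$$
\int r_i\,\phi\;d\Gamma^j_R=\frac{R^2}{d+2j}\int\partial_i\phi\;d\Gamma_R^{j+1}.\tag{A1}
$$

For $j=0$ the two integrals are proportional by the divergence theorem. For $j\ge1$ they are proportional by integration by parts, since $\partial_i(R^2-|r|^2)^j=-2j\,r_i(R^2-|r|^2)^{j-1}$. Taking $\phi=r_i$ fixes the constant.

The spherical harmonics of degree $p$ are the functions $Y_T(n)=T\cdot n^{\otimes p}$, with $T$ symmetric and traceless. Let $u$ be smooth, and apply (A1) $p$ times to $\int Y_T(r)u(x+r)\,d\Gamma_R^0$. Each step converts one factor of $r$ into a derivative. A derivative that falls on another factor of $r$ produces a trace of $T$, which vanishes. Hence

$$
\int\varpi(dn)\,Y_T(n)\,u(x+Rn)=\frac{R^p}{D_p}\,T\cdot\nabla^{\langle p\rangle}u^{p,R}(x).\tag{A2}
$$

By mollification, (A2) holds for $u\in L^2_{\rm loc}$ in the sense of distributions in $x$. Its left side is locally square-integrable, and for each $x$ it is defined for almost every $R$. We use it to assign pointwise values to the right side.

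Taking $u(r)=T'\cdot r^{\otimes p}$, with $T'$ symmetric and traceless, gives

$$
\int Y_TY_{T'}\,d\varpi=\frac{p!}{D_p}\,T\cdot T'.\tag{A3}
$$

Comparison with (A2) shows that the degree-$p$ component of $u(x+Rn)$ has coefficient tensor $R^p\nabla^{\langle p\rangle}u^{p,R}(x)/p!$. This proves (3.2).

Now fix $x$ and regard $f(r)=u(x+r)$ as an element of $L^2(\mu\times\varpi)$, with harmonic components $f_p$. The stress is the Gram matrix of the Cartesian components of

$$
f-\bar u=(f_0-\bar u)+f_1+f_2+\cdots .
$$

Different summands are orthogonal. By (A3), their Gram matrices are (3.3) and (3.4). This proves (3.5) and shows that

$$
\operatorname{Tr}(\tau-\tau_m)=\|Q_mf\|^2_{L^2(\mu\times\varpi)}.\tag{A4}
$$

The remainder is at most $\overline{|u|^2}$, so convergence in $L^q$ follows by dominated convergence.

### A.2. The Rate

Let $J$ be a polynomial with $\int J(n\cdot n')\,\varpi(dn')=1$. By the Funk–Hecke theorem, the kernel $J(n\cdot n')$ acts on harmonics of degree $p$ as a scalar $\hat J_p$, and $\hat J_p=0$ for $p>\deg J$. Expanding the square gives, for $f\in L^2(\varpi)$,

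$$
\frac12\iint J(n\cdot n')\,|f(n)-f(n')|^2\,d\varpi\,d\varpi'=\sum_p(1-\hat J_p)\|f_p\|^2 .\tag{A5}
$$

If $J\ge0$, then $\hat J_p\le1$. If also $\deg J\le m$, the right side of (A5) is at least $\|Q_mf\|^2$.

To construct such a $J$, let $\pi_j$ be the orthonormal Gegenbauer polynomials for the distribution of $t=n\cdot n'$. They obey $t\pi_j=b_{j+1}\pi_{j+1}+b_j\pi_{j-1}$, where $b_j>0$ and

$$
4b_j^2=1-\frac{(d-2)(d-4)}{(2j+d-2)(2j+d-4)}\qquad(j\ge1),
$$

except that $b_1^2=1/2$ when $d=2$. With $\gamma=\max\{0,(d-2)(d-4)\}$, it follows in all cases that

$$
2b_j\ge1-\frac{\gamma}{4j(j+1)}.
$$

Put $k=\lfloor m/2\rfloor$, $\vartheta=\pi/(k+2)$ and $a_j=\sin((j+1)\vartheta)$. Then

$$
\sum_{j=0}^ka_j^2=\frac{k+2}2,\qquad\sum_{j=1}^ka_{j-1}a_j=\frac{k+2}{2}\cos\vartheta,
$$

and $0\le a_{j-1}a_j\le j(j+1)\vartheta^2$ for $1\le j\le k$. The polynomial

$$
J_m=\frac2{k+2}\Big(\sum_{j=0}^ka_j\pi_j\Big)^2
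$$

is nonnegative, has mean one, and has degree at most $m$. The recurrence gives

$$
\iint J_m\;n\cdot n'=\frac2{k+2}\sum_{j=1}^k2b_ja_{j-1}a_j\ge\cos\vartheta-\frac{\gamma\vartheta^2}2 .
$$

Since $1+\gamma=\max(1,d-3)^2$ and $\vartheta\le2\pi/(m+3)$, we obtain

$$
\iint J_m\,|n-n'|^2\le(1+\gamma)\vartheta^2\le\Big(\frac{\kappa_d}{m+3}\Big)^2.\tag{A6}
$$

Apply (A5) on each sphere in (A4), and take the $L^q$ norm in $x$. Minkowski's inequality and (2.2) give

$$
\|\operatorname{Tr}(\tau-\tau_m)\|_q\le\frac12A^2\int\mu(dR)\,R^{2\alpha}\iint J_m\,|n-n'|^{2\alpha}.
$$

Jensen's inequality and (A6) now give (3.6). QED.

### A.3. Finitely Many Shells

Let $E_N$ average $f(Rn)$ over $R$ within each shell, with weight $\mu$ and with $n$ fixed. It is an orthogonal projection that commutes with $P_m$ and preserves constants. By (3.2) and (A3), $\tau_{N,m}$ is the Gram matrix of $E_NP_m(f-\bar u)$. Hence $\tau_m-\tau_{N,m}$ is the Gram matrix of $P_m(1-E_N)f$. Its trace is at most

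$$
\|(1-E_N)f\|^2=\sum_k\frac1{2M_{k,0}}\iint_{I_k\times I_k}\mu(dR)\,\mu(dR')\int\varpi(dn)\,|f(Rn)-f(R'n)|^2 .
$$

On each shell, $R/(1+R)$ varies by at most $1/N$, so $|R-R'|\le(1+R)(1+R')/N$. By (2.2), the $L^q$ norm of the last display is at most

$$
\frac{A^2}{2N^{2\alpha}}\sum_k\frac1{M_{k,0}}\Big(\int_{I_k}(1+R)^{2\alpha}d\mu\Big)^2 .
$$

The Cauchy–Schwarz inequality gives (3.8). QED.

### A.4. Anisotropic Filters

Let $[\,\cdot\,]$ denote the average with weight $G^*$, whose radial distribution is $\mu$. Since $[g]=1$, the expression $[gff]-[gf][gf]$ for the stress is unchanged by adding a constant to $f$. We take $f=\delta u(\cdot\,;x)$. The approximation replaces $f$ by $P_mf$, and

$$
[gf_if_j]-[g\,P_mf_i\,P_mf_j]=[Q_m(gf_i)\,Q_mf_j]+[Q_mf_i\,Q_m(gf_j)]-[g\,Q_mf_i\,Q_mf_j],
$$

$$
[gf]-[gP_mf]=[Q_mg\;Q_mf].
$$

Because $g$ is bounded, convergence follows from Theorem 1 for $G^*$ and the Cauchy–Schwarz inequality.

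For the rate, suppose that

$$
\int\mu(dR)\,(1+R^{2\alpha})\iint J_m\,|g(Rn)-g(Rn')|^2=O(m^{-2\alpha}).\tag{A7}
$$

Then (A5) and (2.2) show that the $L^2(G^*)$ norm of $Q_mg$ is $O(m^{-\alpha})$. They also show that the $L^2(G^*)$ norms of $Q_mf$ and $Q_m(gf)$ are $O(m^{-\alpha})$ in $L^{2q}(dx)$. The stress error is therefore $O(m^{-2\alpha})$ in $L^q$.

For an anisotropic Gaussian, take $G^*$ to be a strictly wider isotropic Gaussian. Then $g$ is Lipschitz in $n$, uniformly in $R$, and (A6) gives (A7).

For the cube, take $G^*$ to be the top-hat on the circumscribed ball. Given $|n-n'|$, the point $Rn$ is uniform in that ball. The values of $g$ can differ only if this point lies within $O(|n-n'|)$ of the boundary of the cube. The left side of (A7) is thus $O(1/m)$, which suffices for $\alpha\le1/2$. QED.

## Appendix B. Proof of Optimality

### B.1. Information Contained in the Gradients

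For isotropic $\Gamma$, the restriction of $\partial^\beta\Gamma$ to a sphere about the origin is a polynomial of degree at most $|\beta|$. So $P_m$ determines all filtered gradients of order at most $m$.

Conversely, tracelessness of $T$ gives

$$
Y_T(\nabla)\,\zeta(|r|^2/2)=Y_T(r)\,\zeta^{(p)}(|r|^2/2).
$$

We may prescribe $\zeta^{(p)}\in C_c^\infty(0,\infty)$ arbitrarily. Integrating $p$ times from infinity makes $\Gamma(r)=\zeta(|r|^2/2)$ smooth and compactly supported. The filtered gradients of order $p$ therefore determine the degree-$p$ component on almost every sphere.

### B.2. The Upper Bound

Let $f_z(n)=e^{izn_1}$ and $W_m(z)=\|Q_mf_z\|^2_{L^2(\varpi)}$. By (A4) and Plancherel's theorem,

$$
\int dx\,\operatorname{Tr}(\tau-\tau_m)=\int dk\,|\hat u(k)|^2\int\mu(dR)\,W_m(|k|R).\tag{B1}
$$

The spherical Laplacian $-\triangle_S$ has eigenvalue $p(p+d-2)$ in degree $p$. Since $|\nabla_Sn_1|^2=|n_\perp|^2$, repeated differentiation gives, for each fixed $j$,

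$$
\big(f_z,(-z^{-2}\triangle_S)^jf_z\big)\longrightarrow\int|n_\perp|^{2j}\,d\varpi\qquad(z\to\infty).
$$

Regard the degree $p$ as a random variable with probabilities $\|(f_z)_p\|^2$. By the method of moments, $p(p+d-2)/z^2$ converges in distribution to the bounded variable $|n_\perp|^2$. Hence $p/z$ converges in distribution to $|n_\perp|$.

The function $\phi(s)=\varpi\{|n_\perp|>s\}$ is continuous, so the distribution functions converge uniformly:

$$
\sup_m|W_m(z)-\phi(m/z)|\to0\qquad(z\to\infty).\tag{B2}
$$

We also have $W_m(z)\le\|\nabla_Sf_z\|^2/m^2\le z^2/m^2$. It follows that

$$
\epsilon_m:=\sup_{s>0}s^{2\alpha}\,|W_m(m/s)-\phi(s)|\to0 .
$$

Indeed, fix $s_0>1$. On $s\le s_0$ use (B2). On $s>s_0$ we have $\phi(s)=0$, and the quantity is at most $s_0^{2\alpha-2}$, which is small for large $s_0$.

Now put $b=m/|k|$ and $s=b/R$. Since $\int\phi(b/R)\,d\mu=\Phi(b)$,

$$
\frac{m^{2\alpha}}{|k|^{2\alpha}}\int\mu(dR)\,W_m(|k|R)\le b^{2\alpha}\Phi(b)+C_{2\alpha}\epsilon_m .
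$$

With (B1) and (2.3), this proves $\limsup m^{2\alpha}\mathcal E(\tau_m)\le B_\alpha$.

### B.3. The Lower Bound

Fix $b,\varepsilon,L>0$, a number $0<a<1$ and an integer $\nu\ge1$. Constants below may depend on these choices, but not on $m$ or $F$. We generate divergence-free fields by $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi,0,\dots,0)$.

*Step 1: a wave packet.* Let $K=(m+1)/b$. Choose a real smooth $\chi$ supported in $|y|<\varepsilon$, with $\int\chi^2=2$. Set

$$
\psi(y)=aK^{-1-\alpha}\chi(y)\sin Ky_1,\qquad v=\nabla^\perp\psi=aK^{-\alpha}\big[\chi(y)\cos(Ky_1)\,e_2+O(K^{-1})\big].
$$

Then $\|v\|_{\dot H^\alpha}\le\|v\|_2^{1-\alpha}\|\nabla v\|_2^\alpha$, and the right side tends to $a$. By the Riemann–Lebesgue lemma,

$$
K^{2\alpha}\tau[v](x)\to\tfrac12a^2\,(G*\chi^2)(x)\,e_2e_2\tag{B3}
$$

pointwise and boundedly. Let

$$
D=\{x:\ |x|<L+\varepsilon,\ |x_\perp|>b+2\varepsilon\}.
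$$

If $|y|<\varepsilon$, $|r|<L$ and $|r_\perp|>b+3\varepsilon$, then $y-r\in D$. Therefore

$$
\lim_{m\to\infty}m^{2\alpha}\int_D|\tau[v]|\,dx\ \ge\ a^2b^{2\alpha}\int_{|r|<L,\ |r_\perp|>b+3\varepsilon}dr\,G(r).\tag{B4}
$$

*Step 2: the packet is almost undetectable from $D$.* We claim that for each $x\in D$ there is a smooth real $h_x$, supported in $|y|\le2L+3\varepsilon$, such that $\nabla^\perp h_x$ agrees with $v$ to order $m$ at $x$ and

$$
\sup_{x\in D}\|h_x\|_{C^s}=O(m^{-M})\quad\text{for all fixed }s,M.\tag{B5}
$$

Let $e=-x_\perp/|x_\perp|$. Let $O_\theta$ be rotation by $\theta$ in the plane of $e_1$ and $e$, oriented so that $\partial_\theta(O_\theta r)_1=(O_\theta r)\cdot e$. Define

$$
h_x(x+r)=\sum_{|j|\le m+1}\frac1{2\pi}\int_0^{2\pi}d\theta\,e^{ij\theta}\,\psi(x+O_\theta r).\tag{B6}
$$

This is the orthogonal projection of $\psi$ onto azimuthal wavenumbers $|j|\le m+1$ about $x$. It is real and vanishes for $|r|>L+2\varepsilon$.

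For isotropic $\Gamma$ and $|\beta|\le m+1$, the function $(\partial^\beta\Gamma)(O_\theta r)$ is a trigonometric polynomial in $\theta$ of degree at most $m+1$. So $h_x$ and $\psi$ agree to order $m+1$ at $x$, and their velocities agree to order $m$.

Each $r$-derivative of (B6) of order at most $s$ is a sum of $O(m)$ terms of the form

$$
O(K^s)\int_0^{2\pi}\mathcal A(\theta)\,e^{iK\varphi(\theta)}d\theta,\qquad\varphi=\pm(x+O_\theta r)_1+j\theta/K .
$$

Here $\mathcal A$ and $e^{iK\varphi}$ are periodic. The functions $\mathcal A$ and $\varphi'$, and each of their derivatives, are bounded uniformly in $m$, $j$, $x$ and $|r|\le L+2\varepsilon$.

On the support of $\mathcal A$ we have $|x+O_\theta r|\le\varepsilon$. Hence $(O_\theta r)\cdot e\ge|x_\perp|-\varepsilon>b+\varepsilon$. Since $|j|/K\le b$, it follows that $|\varphi'|>\varepsilon$ there. Each integration by parts thus gains a factor $O(1/K)$, with no boundary terms. This proves (B5).

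*Step 3: a weak random background.* A discontinuous $F$ might still exploit the small signal $h_x$, so we mask it.

Choose points $\xi_1,\dots,\xi_\nu$ such that the sets $D^i=D+\xi_i$ are disjoint, and put $v^i(y)=v(y-\xi_i)$. Let $\eta\in C_c^\infty$ equal one on all the balls $|y-\xi_i|\le2L+3\varepsilon$. Let $\{t_j\}_{j\in\mathbb Z^d}$ be the real trigonometric basis of a cube whose interior contains the support of $\eta$. Define

$$
w=\nabla^\perp\Big(\eta\sum_jc_jt_j\Big),
$$

where the $c_j$ are independent and uniform on $[-\sigma_j,\sigma_j]$, with $\sigma_j=m^{-2}(1+|j|)^{-d-3}$. Every realization satisfies $\|w\|_{C^1}=O(m^{-2})$. For large $m$, both $w$ and $v^i+w$ therefore lie in $\mathcal U_\alpha$.

Let $h$ be smooth and supported where $\eta=1$. Then $h=\eta\sum h_jt_j$, with $|h_j|\le C\|h\|_{C^{2d+4}}(1+|j|)^{-2d-4}$. Adding $\nabla^\perp h$ to $w$ shifts $c_j$ by $h_j$. The total-variation distance between the laws of $w+\nabla^\perp h$ and $w$ is thus at most

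$$
\sum_j\frac{|h_j|}{2\sigma_j}\le C\,m^2\|h\|_{C^{2d+4}}.\tag{B7}
$$

For $x\in D^i$, Step 2 gives $F[v^i+w](x)=F[\nabla^\perp h+w](x)$, where $h$ is a translate of $h_{x-\xi_i}$. By (B5) and (B7), the laws of $F[v^i+w](x)$ and $F[w](x)$ are within total-variation distance $\delta_m$. Here $\delta_m\to0$ uniformly in $x$, $i$ and $F$.

*Step 4: comparison.* These two random matrices can be coupled so that they coincide with probability at least $1-\delta_m$. By the triangle inequality, any deterministic $T$ satisfies

$$
\mathbb E\,\big|T-F[v^i+w](x)\big|+\mathbb E\,\big|F[w](x)\big|\ge(1-\delta_m)|T|,\qquad x\in D^i.\tag{B8}
$$

Take $T=\tau[v^i](x)$, integrate over $D^i$, and sum over $i$. Uniformly in $x$, we have $\tau[v^i+w]=\tau[v^i]+O(m^{-2})$ and $\tau[w]=O(m^{-4})$. The first terms therefore sum to at most $\nu\mathcal E(F)+O(m^{-2})$. Because the $D^i$ are disjoint, the second terms sum to at most $\mathcal E(F)+O(m^{-4})$. Hence

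$$
\Big(1+\frac1\nu\Big)\mathcal E(F)\ge(1-\delta_m)\int_D|\tau[v]|\,dx-O(m^{-2}).
$$

Take the infimum over $F$, multiply by $m^{2\alpha}$ and let $m\to\infty$, using (B4) and $\alpha<1$. Then let $\nu,L\to\infty$, $\varepsilon\to0$ and $a\to1$. This gives

$$
\liminf_{m\to\infty}\ m^{2\alpha}\inf_F\mathcal E(F)\ge b^{2\alpha}\Phi(b).
$$

The supremum over $b$, together with B.2, proves (4.2).

For the last assertion of Theorem 2, fix parameters that make (B4) positive. The test fields are supported in a fixed ball and have uniformly bounded $C^\alpha$ norms. They satisfy (2.2) for every $q$, with a constant independent of $m$, and rescaling the amplitude gives any prescribed $A>0$. The error was integrated only over the bounded set $\bigcup D^i$. Hölder's inequality thus gives a lower bound of order $m^{-2\alpha}$ in every $L^q$. QED.

### B.4. The Energy Flux

Let $G$ be smooth. Take $\nu=1$ and $\xi_1=0$, with parameters that make (B4) positive. Choose $x_0\in D$ with $(G*\chi^2)(x_0)>0$. Since $\partial_1\partial_2G\not\equiv0$, there is $\Psi\in C_c^\infty$ such that $U=\nabla^\perp\Psi$ has $\partial_2\bar U_2(x_0)\ne0$.

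Integration by parts shows that $\bar v$, $\nabla\bar v$ and $\overline{Uv}$ decay faster than any power of $m$ on $D$. On that set, therefore,

$$
\Pi[U+w]=\Pi[U]+O(m^{-2}),\qquad\Pi[U+v+w]=\Pi[U]+T+O(m^{-2}),
$$

where $T=-\nabla\bar U:\tau[v]$. By (B3), $m^{2\alpha}\int_D|T|\,dx$ has a positive limit.

Given a scalar one-point formula $F$, apply (B8) to the formula $u\mapsto F[U+u]-\Pi[U]$. For large $m$, some realization of $U+w$ or $U+v+w$ then has $\int_D|\Pi-F|\,dx\ge c\,m^{-2\alpha}$, with $c>0$ independent of $F$. These fields satisfy (2.2) uniformly in $m$. QED.

## Appendix C. Rates of the Earlier Expansions

For the Gaussian filter, the Hermite coefficients of $r\mapsto u(x+r)$ are the derivatives of $\bar u$ at $x$, up to normalization. The Yeo–Bedford series is the corresponding Parseval identity, so its remainder is positive semi-definite. By Plancherel's theorem,

$$
\int dx\,\operatorname{Tr}(\tau-\tau_m^{YB})=\int dk\,|\hat u|^2\,y_m(|k|^2),\qquad y_m(s)=e^{-s}\sum_{p>m}\frac{s^p}{p!}.\tag{C1}
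$$

The spectrum of a real divergence-free field can be concentrated near any pair $\pm k\neq0$. Hence $\mathcal E(\tau_m^{YB})=\sup_s s^{-\alpha}y_m(s)$.

Now $y_m(s)$ is the probability that a Poisson variable of mean $s$ exceeds $m$. Markov's inequality gives $y_m(s)\le\min(1,s/m)\le(s/m)^\alpha$. Chebyshev's inequality gives $y_m((1+\epsilon)m)\to1$ for each $\epsilon>0$. Thus $m^\alpha\mathcal E(\tau_m^{YB})\to1$.

For Eyink's expansion, let $Z$ be a standard normal variable and let $V_m(z)$ be the variance of $\sum_{p=1}^m(izZ)^p/p!$. The component of this polynomial along the $m$th Hermite polynomial gives

$$
V_m(z)\ge\frac{z^{2m}}{m!},\qquad\text{so that}\qquad V_m(z)\ge z^2\quad\text{if }z^2\ge m .
$$

Normalize the transform of $\Gamma$ by $\hat\Gamma(0)=1$. The trace norm of a matrix bounds the modulus of its trace. Integrating the trace of the error and concentrating $\hat u$ near $\pm k$, we find

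$$
\mathcal E(\tau_E^{(n,m)})\ge|k|^{-2\alpha}\,\Big|\,1-e^{-|k|^2}-|\hat\Gamma(\ell_nk)|^2\,V_m(|k|)\Big|\qquad(k\ne0).\tag{C2}
$$

Choose $0<c_0<c_1$ such that $|\hat\Gamma(k)|\ge1/2$ for $|k|\le c_0$ and $\hat\Gamma(k)=0$ for $|k|\ge c_1$. Put $z=c_0\lambda^n$.

- If $z^2\ge\max(m,8)$, take $|k|=z$. Then (C2) gives $\mathcal E\ge z^{-2\alpha}(z^2/4-1)\ge z^{2-2\alpha}/8$.
- If $z^2<m$, take $|k|=(c_1/c_0)\sqrt m$. Then $\hat\Gamma(\ell_nk)=0$, and $\mathcal E\ge(1-e^{-1})(c_0/c_1)^{2\alpha}m^{-\alpha}$.

The first case proves the divergence statement. For $m\ge8$ the two cases cover every $n$, which proves the lower bound. QED.

## Appendix D. Mean Error for a Power-Law Spectrum in 3D

Let $L_p$ be the Legendre polynomials, and take $J=\sum_{p\le m}(2p+1)L_p$ in (A5). Then $\hat J_p=1$ for $p\le m$, so (A5) equals $\|Q_mf\|^2$ exactly. Given $t=n\cdot n'$, the vector $n-n'$ has length $\sqrt{2-2t}$ and uniformly distributed direction. Averaging (A4) therefore gives

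$$
\langle\operatorname{Tr}(\tau-\tau_m)\rangle=\frac12C_{2\alpha}A^2\sum_{p=0}^m\frac{2p+1}2\int_{-1}^1dt\,(2-2t)^\alpha L_p(t).
$$

Rodrigues' formula, $p$ integrations by parts and a Beta integral yield

$$
\frac12\int_{-1}^1dt\,(2-2t)^\alpha L_p(t)=\frac{4^\alpha}{1+\alpha}\,\frac{(-\alpha)_p}{(2+\alpha)_p}.
$$

The sum telescopes. Indeed, $\rho_m=(m+1)(1-\alpha)_m/(2+\alpha)_m$ satisfies $\rho_0=1$ and

$$
\rho_m-\rho_{m-1}=(2m+1)\frac{(-\alpha)_m}{(2+\alpha)_m}.
$$

This proves (5.1).

If $r$ and $r'$ are independent with Gaussian density $G$, then $r-r'$ has the distribution of $\sqrt2\,r$. Hence

$$
\langle\operatorname{Tr}\tau\rangle=\tfrac12A^2\,\mathbb E|r-r'|^{2\alpha}=2^{\alpha-1}C_{2\alpha}A^2,
$$

which gives the first formula of (5.2).

For the second, the energy spectrum in the variable $s=|k|^2$ is proportional to $s^{-1-\alpha}ds$. The multiplier in (C1) has derivative $y_m'(s)=e^{-s}s^m/m!$, so

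$$
\int_0^\infty y_m(s)\,s^{-1-\alpha}ds=\frac1{\alpha\,m!}\int_0^\infty s^{m-\alpha}e^{-s}\,ds .
$$

Dividing by the value at $m=0$ gives $(1-\alpha)_m/m!$. QED.
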